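\documentclass[prb,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Magnon pairing at the critical field of an incommensurate
Haldane-gap antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A magnetic field is believed to turn the incommensurate Haldane phase of the
spin-1 bilinear-biquadratic chain directly into a two-component Luttinger
liquid. We show by field-theoretic methods that this fails near the SU(3)
point. The magnons bind into spin-2 pairs, and the gap collapses into a
{\em one}-component liquid of these pairs. The second soft mode appears only
at a subsequent Berezinskii-Kosterlitz-Thouless transition. The binding
energy and both critical fields are found in closed form, to leading order in
the distance from the SU(3) point. In the scaling limit we also solve the
two-component liquid for every ratio of the field to the gap.
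\end{abstract}

\maketitle

A magnetic field closes the gap of an isotropic antiferromagnet by bringing
down the excitation with the least energy per unit of spin. This is usually
taken to be the single magnon, so that the minima of its dispersion determine
the soft modes of the magnetized state. The standard testing ground is the
bilinear-biquadratic spin-1 chain
\begin{equation}
H=\sum_i\left[{\bf S}_i\cdot{\bf S}_{i+1}
 +\beta({\bf S}_i\cdot{\bf S}_{i+1})^2\right]-h\sum_i S_i^z .
\label{model}
\end{equation}
At $h=0$ it is in the Haldane phase \cite{Hal} for $|\beta|<1$, with
incommensurate correlations for $\beta>1/3$ \cite{SJG}. At somewhat larger
$\beta$ the magnon band acquires two minima, or valleys, which move to
$\pm2\pi/3$ as $\beta\to1$ \cite{GJS}. The one-magnon gap $\Delta$ vanishes at
$\beta=1$, the SU(3) symmetric Uimin-Lai-Sutherland (ULS) point \cite{ULS}.

F\'ath and Littlewood \cite{FL} found that for $\beta\gtrsim0.4$ the chain has
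a two-component Luttinger liquid phase at moderate magnetization $m$. We adopt
their notation S$n$ for a phase with $n$ massless components. They concluded
that the Haldane gap collapses into this S2 phase, and proposed the same for
every gapped nonmagnetic state with incommensurate fluctuations. Other
outcomes have since been found in zigzag chains, namely chiral order
\cite{KV} and magnon pairing \cite{zigzag}. For the model (\ref{model}),
however, the direct S0--S2 transition has remained the accepted picture.
Manmana, L\"auchli, Essler and Mila \cite{MLEM} reported central charge $c=2$
throughout the region below the magnetization cusp, and found paired magnons
only at negative $\beta$. Later work has addressed the dynamics
\cite{dyn}.

Neither kind of evidence reaches the critical field. Perturbation theory about
the ULS line \cite{FL} requires $h\gg\Delta$, and simulations are limited by
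the exponentially large correlation length. The purpose of this Letter is to
solve the region $h\sim\Delta$ for $\beta\to1^-$. We find the sequence
\begin{equation}
\mbox{S0}\ \xrightarrow{\ h_1\ }\ \mbox{S1 (paired)}\
\xrightarrow{\ h_2\ }\ \mbox{S2},
\label{seq}
\end{equation}
where the second transition is of Berezinskii-Kosterlitz-Thouless (BKT) type.
The cause is a spin-2 bound state of two magnons, with binding energy $E_b$.
To leading order in $1-\beta$,
\begin{align}
E_b&=\frac{\lambda^2}{4}\Delta, &
\Delta-h_1&=\frac{\lambda^2}{8}\Delta,\nonumber\\
h_2-\Delta&=\frac{\lambda}{2w}\Delta, &
m(h_2)&=\frac{2\Delta}{\pi v}\sqrt{\frac{\lambda}{w}},
\label{main}
\end{align}
with
\begin{align}
\lambda&=\frac{\pi^{8/3}\,\eta}{8\,\Gamma(1/6)^2}
 \simeq\frac{0.634}{[\ln(1/\Delta)]^{5/3}},\label{lambda}\\
w&=\frac{6\ln3}{\pi}+\frac{2}{\sqrt3}\approx3.253 .\label{w}
\end{align}
Here $\eta\propto1-\beta$ is the renormalization group (RG) invariant defined
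below, and $v$ is the sound velocity of the ULS model, which we now set to 1.
We also obtain the magnetization curve and the exponents of the S2 phase for
all $h/\Delta>1$ in the scaling limit.

The mechanism is simple. As $\beta\to1^-$ the magnons are described by an
integrable field theory, in which opposite valleys pass through each other
without reflection even at zero relative momentum. They are therefore on the
verge of binding, and the sign of the leading nonintegrable correction decides
what happens. (Reflectionless scattering is known to be fragile at threshold
in the Potts chain as well \cite{Rapp}.) Our main task is to compute this
correction.

We start from the continuum theory of Itoi and Kato \cite{IK}. Near $\beta=1$
the chain is an SU(3)$_1$ Wess-Zumino-Witten-Novikov (WZWN) model. Rotation
and translation symmetry allow no relevant perturbation and two marginal ones,
\begin{equation}
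H_{\rm int}=\frac{4\pi}{3}\int\! dx\Big[g_1\sum_{a\in\mathcal S}J_L^aJ_R^a
 +g_2\sum_{a\notin\mathcal S}J_L^aJ_R^a\Big].
\label{Hint}
\end{equation}
The generators obey ${\rm Tr}\,T^aT^b=\delta^{ab}/2$, and $\mathcal S$ labels
the three antisymmetric ones, which equal ${\bf S}/2$. The one-loop flow and
its invariant are
\begin{equation}
\frac{dg_1}{d\ell}=\frac{g_1^2+5g_2^2}{6},\quad
\frac{dg_2}{d\ell}=g_1g_2,\quad
\eta=\frac{g_2^2-g_1^2}{|g_2|^{1/3}} .
\label{RG}
\end{equation}
The ULS model has $g_1=g_2<0$. Nearby trajectories with $\eta\le0$ end at the
origin, so the Haldane side is $\eta>0$. There $g_2$ stays negative, while
$g_1$ changes sign at $|g_2|=\eta^{3/5}$ and then approaches $|g_2|$ from
below. We define $\eta$ at the turning point; higher loops change it by a
relative amount of the order of the couplings. Integrating $d\ell$ along both
halves of the trajectory gives the gap law of Ref.~\cite{IK},
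\begin{equation}
\ln\frac1\Delta\simeq\frac{2}{\eta^{3/5}}\int_0^1\!\frac{ds}{\sqrt{1-s^{5/3}}}
 \approx\frac{3.329}{\eta^{3/5}} .
\label{gap}
\end{equation}
Irrelevant operators are suppressed by powers of $\Delta$, and are thus
negligible compared with any power of $\eta$.

Reversing the sign of the five currents $J_R^a$ with $a\notin\mathcal S$ is an
automorphism, $T\to-T^{\rm T}$, of the right current algebra. It preserves the
spin and sends $g_2$ to $-g_2$. Such dualities are a familiar tool
\cite{dual}. In the new variables, which we use from now on, Eq.~(\ref{Hint})
is an SU(3) invariant interaction with coupling $g=(3g_1+5|g_2|)/8$, plus
\begin{align}
\delta H&=-\frac{4\pi}{3}\,(|g_2|-g_1)\int\!dx\,\mathcal O,\nonumber\\
\mathcal O&=\sum_{a\in\mathcal S}J_L^aJ_R^a-\frac38\sum_{a}J_L^aJ_R^a .
\label{dH}
\end{align}
On the outgoing branch, for $\eta^{3/5}\ll g\ll1$, Eq.~(\ref{RG}) gives at
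energy $E$
\begin{equation}
g\simeq\frac{1}{\ln(E/\Delta)},\qquad |g_2|-g_1\simeq\frac\eta2\,g^{-2/3}.
\label{run}
\end{equation}
Hence the scaling limit, $\eta\to0$ at fixed $E/\Delta$, is the massive sector
of the SU(3) chiral Gross-Neveu model, and $\delta H$ is the correction of
order $\eta$.

The spectrum and $S$ matrix of this model are known \cite{Smat}. It has a
$\bf 3$ and a $\bf\bar3$ of mass $\Delta$, each a spin triplet. The WZWN matrix
field, which has lattice momentum $2\pi/3$, now transforms as
${\bf 3}\otimes{\bf 3}$. Translations therefore act as the center of the new
SU(3), and the two triplets are the magnons of the two valleys. We call their
$S^z=1$ members 1 and 2. Being highest-weight states, these scatter only among
themselves, and they do so without reflection. At rapidity difference
$\theta=2\pi\nu$,
\begin{align}
S_{11}=S_{22}&=-\frac{\Gamma(1+i\nu)\Gamma(\frac23-i\nu)}
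 {\Gamma(1-i\nu)\Gamma(\frac23+i\nu)},\nonumber\\
S_{12}&=-\frac{\Gamma(\frac12-i\nu)\Gamma(\frac16+i\nu)}
 {\Gamma(\frac12+i\nu)\Gamma(\frac16-i\nu)} .
\label{S}
\end{align}
The constant sign of $S_{12}$ is that given by ordinary crossing, as
appropriate to local particles above a unique vacuum. It will be checked below
against the WZWN spectrum. The amplitudes $S_{11}$ and $-S_{12}$ can be written
as $\exp[-2i\int_0^\infty d\omega\,R_{ab}\sin(\omega\theta)/\omega]$, with
\begin{equation}
R_{11}=\frac{1-q^4}{1-q^6},\quad R_{12}=\frac{q-q^3}{1-q^6},\quad
q=e^{-\pi|\omega|/3}.
\label{R}
\end{equation}

We treat $\delta H$ by form factor perturbation theory \cite{DMS}. The operator
$\mathcal O$ is a spin singlet in the symmetric traceless part
${\bf 8}\oplus{\bf 27}$ of ${\bf 8}\otimes{\bf 8}$. Since the $\bf 8$ contains
no spin singlet, $\mathcal O$ belongs to the $\bf 27$. This representation does
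not occur in states of fewer than four particles, so $\mathcal O$ has no vacuum
or one-particle expectation value. It occurs exactly {\em once} in
${\bf 3}\otimes{\bf 3}\otimes{\bf\bar3}\otimes{\bf\bar3}$. Up to Clebsch-Gordan
coefficients, all two-body matrix elements thus follow from a single function
$\mathcal F$. This is the form factor of the highest-weight partner of
$\mathcal O$ for particles $1,1,2,2$ with rapidities $\theta_1,\dots,\theta_4$.

The form factor axioms \cite{FF} say that exchanging two neighboring particles
multiplies $\mathcal F$ by their $S$ matrix, and that
$\theta_1\to\theta_1+2\pi i$ moves the first particle to the last place. There
are no poles in the physical strip, because no two of the four particles can
annihilate or fuse. Introduce the minimal functions
\begin{equation}
\ln F_{ab}(\theta)=\int_0^\infty\frac{d\omega}{\omega}\,R_{ab}\,
 \frac{1-\cos\omega(i\pi-\theta)}{\sinh\pi\omega}.
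\label{Fab}
\end{equation}
They are even about $\theta=i\pi$, where they equal 1, and
$F_{ab}(\theta)/F_{ab}(-\theta)$ is $S_{11}$ or $-S_{12}$. With
$\theta_{ij}=\theta_i-\theta_j$, the axioms are solved by
\begin{equation}
\mathcal F=C\,F_{11}(\theta_{12})F_{11}(\theta_{34})
 \prod_{i=1,2}\ \prod_{j=3,4}F_{12}(\theta_{ij}).
\label{F}
\end{equation}
The sign of $S_{12}$ cancels, as each particle passes two of the other kind.
Soliton-creating operators of the sine-Gordon model have the same product form
\cite{LZ}.

The solution is unique. Any other differs from it by a Laurent polynomial in
the $e^{\theta_i}$. Up to powers of $\theta$,
$F_{ab}\sim\exp[R_{ab}(0)|\theta|/2]$, with $R_{11}(0)=2/3$ and
$R_{12}(0)=1/3$. Thus Eq.~(\ref{F}) grows as $e^{2|\theta_i|/3}$ in each
rapidity, and a nonconstant polynomial would raise this to at least
$e^{5|\theta_i|/3}$ in some direction. In a unitary theory the form factors of
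an operator of dimension 2 cannot grow faster than $e^{|\theta_i|}$ \cite{DM}.

Let $W(u)$ be the expectation value of the density of $\delta H$ for particles
1 and 2 with rapidities $\theta$ and $\theta'=\theta-u$. Crossing turns the
outgoing particles into a 2 at $\theta+i\pi$ and a 1 at $\theta'+i\pi$, so that
\begin{equation}
W(u)\propto F_{11}(i\pi+u)^2\,|F_{12}(u)|^2 .
\label{W}
\end{equation}
In particular $W$ has the same sign at all energies. From Eq.~(\ref{R}),
\[
\frac{R_{11}+R_{12}\cosh\pi\omega}{\sinh\pi\omega}=\frac{q+q^3}{1-q^6}.
\]
We expand the right side in powers of $q$ and use
$2\int_0^\infty d\omega\,e^{-b\omega}(1-\cos\omega u)/\omega=\ln(1+u^2/b^2)$.
With $\nu=u/2\pi$ this gives
\begin{align}
\frac{W(u)}{W(0)}&=\prod_{n\ge0}
 \Big[1+\frac{\nu^2}{(n+\frac16)^2}\Big]
 \Big[1+\frac{\nu^2}{(n+\frac12)^2}\Big]\nonumber\\
&=\frac{\Gamma(\frac16)^2\cosh(u/2)}{|\Gamma(\frac16+i\nu)|^2}.
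\end{align}
In the center-of-mass frame the two particles on a ring of length $N$ are
shifted in energy by $U(u)/N$, where $U=W/[\Delta\cosh(u/2)]^2$. The phase of
$S_{12}$ changes by $-U/[2\tanh(u/2)]$. By Stirling's formula,
\begin{equation}
U(u)\simeq U(0)\,\frac{\Gamma(\frac16)^2}{\pi}
 \Big(\frac{u}{2\pi}\Big)^{2/3},\qquad u\gg1 .
\label{Ularge}
\end{equation}

The constant $U(0)$ is fixed by asymptotic freedom. For
$1\ll u\ll\eta^{-3/5}$ one particle is a fast right mover and the other a fast
left mover. The Born approximation then applies, with $J_L^aJ_R^a$ replaced by
$T^a\otimes T^a$ and the couplings taken at $E\sim\Delta e^{u/2}$, where
$g=2/u$. The state $1,2$ has spin 2 and lies in the $\bf 8$, so
\[
\sum_{a\in\mathcal S}T^a\otimes T^a=\frac14,\qquad
\sum_aT^a\otimes T^a=\frac16 .
\]
As a check on the normalization, the symmetric interaction gives the phase
$-\pi g/9=-2\pi/(9u)$, which is the $1/u$ term of $S_{12}$ in Eq.~(\ref{S}).
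For $\mathcal O$ the matrix element is $\frac14-\frac38\cdot\frac16=\frac3{16}$,
and Eqs.~(\ref{dH}) and (\ref{run}) yield
\begin{equation}
U(u)\simeq-\frac{\pi\eta}{8}\Big(\frac u2\Big)^{2/3}.
\label{Born}
\end{equation}
The exponent $2/3$ has now been obtained in two independent ways, from the form
factor and from the RG. Comparing the coefficients, we arrive at
\begin{equation}
U(u)=-\frac{\pi^{8/3}\,\eta}{8\cosh(u/2)\,
 |\Gamma(\frac16+\frac{iu}{2\pi})|^2}.
\label{U}
\end{equation}
The interaction is attractive, and $U(0)=-\lambda$, with $\lambda$ as in
Eq.~(\ref{lambda}). The second form given there follows from Eq.~(\ref{gap}).

The whole procedure can be tested for SU(2), where the anisotropic model is
itself integrable. Take the interaction
$2\pi[g_\parallel J_L^zJ_R^z+g_\perp(J_L^xJ_R^x+J_L^yJ_R^y)]$, with invariant
$\mu^2=g_\parallel^2-g_\perp^2$. Here $R=1/(1+e^{-\pi|\omega|})$, and for
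parallel spins Eq.~(\ref{W}) becomes $W\propto u\sinh u$. The Born value is
$U\simeq2\pi(g_\parallel-g_\perp)/6=\pi\mu^2u/12$. The method therefore
predicts the phase shift $-\pi\mu^2u/24$ at every $u$. The exact sine-Gordon
amplitude \cite{ZZ} has
$R=\frac12[1+\tanh(\pi\omega/2)\coth(\pi\omega/\mu)]$. At small $\mu$ its phase
changes by
\[
-\pi u\int_0^\infty\frac{\omega\,d\omega}{e^{2\pi\omega/\mu}-1}
=-\frac{\pi\mu^2u}{24},
\]
in agreement with the prediction.

We return to the spin-1 chain and go to threshold, where the relative momentum
is $k=\Delta u/2$. The transmission amplitude is
$-S_{12}=1+i\lambda\Delta/(2k)$, up to terms regular in $k$ or of higher order
in $\eta$. The perturbation also produces reflection. Its matrix element
follows from Eq.~(\ref{F}) by interchanging the outgoing rapidities, which
replaces $F_{11}(i\pi+u)$ by $F_{12}(i\pi+u)$ in Eq.~(\ref{W}). At $u=0$ it has
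the same modulus as $W$. By unitarity and the symmetry between the valleys,
the $1/k$ terms therefore cancel in one eigenchannel and add in the other.

In the latter channel the eigenvalue has the usual effective range form
$-S=(k+i\kappa)/(k-i\kappa)$, where $\kappa$ is a real function of $k^2$ that
vanishes at $k=\eta=0$. The $1/k$ term gives $\kappa(0)=\lambda\Delta/2>0$.
There is thus a pole at $k=i\kappa$ on the physical sheet. It is a spin-2 bound
state, with its minimum at zero lattice momentum and
$E_b=\kappa^2/\Delta=\lambda^2\Delta/4$. Two magnons of the same valley have
$S_{11}(0)=-1$ and a finite scattering length, so a weak perturbation does not
bind them.

To follow the magnetization process we first set $\eta=0$. For $h>\Delta$ the
particles 1 and 2 fill Fermi seas, which we treat by the Bethe Ansatz, as was
done for the O(3) sigma model \cite{KF} and, with one species, for the chiral
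Gross-Neveu model \cite{FNN}. The equations decouple in the even (magnetization)
and odd (valley) combinations, with
\begin{equation}
R_\pm=R_{11}\pm R_{12}=\frac{1}{1\mp q+q^2}.
\end{equation}
Let $A_\pm(\theta)$ have Fourier transform $1-R_\pm$, and let $*$ denote
convolution over $[-B,B]$. The dressed energy, the density per valley and the
dressed charges obey
\begin{align}
\epsilon&=\Delta\cosh\theta-h+A_+*\epsilon, &\epsilon(\pm B)&=0,\nonumber\\
\rho&=\frac{\Delta}{2\pi}\cosh\theta+A_+*\rho, &
 m&=2\int_{-B}^B\!\rho\,d\theta,\nonumber\\
z_\pm&=1+A_\pm*z_\pm, & K_\pm&=z_\pm(B)^2 .
\label{BA}
\end{align}
The $K_\pm$ are the two Luttinger parameters.

We verify that Eq.~(\ref{BA}) describes the ground state. The zero-temperature
Bethe equations, with arbitrary filled regions, are the conditions for the
minimum of
$\frac12\sum_{ab}\langle f_a,R_{ab}f_b\rangle
+\sum_a\langle\Delta\cosh\theta-h,f_a\rangle$
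over $f_a=\max(-\epsilon_a,0)\ge0$. Since $R_\pm>0$, this functional is
strictly convex. The solution is unique, hence symmetric in the valleys, which
excludes a chiral state. It remains to show that $\epsilon$ is negative exactly
for $|\theta|<B$.

The Cauchy-Schwarz and Plancherel relations give
$\|A_+\|_1^2\le\|\hat A_+\|_2\|\hat A_+'\|_2$. Using $1-q+q^2\ge3/4$, we find
$\|A_+\|_1^4\le\frac{8}{27}\cdot\frac{256}{243}<1$. As $\int A_+=0$, the
positive and negative parts of $A_+$ each have weight below $1/2$. The
contraction $z\mapsto1+A_+*z$ then maps functions with values in $[0,2]$ to
functions with values in $(0,2)$, so $z_+>0$ on the whole real line.

Next let $c$, $s$ and $z$ be the values at $\theta=B$ of the solutions of
$f=f_0+A_+*f$ with $f_0=\cosh\theta$, $\sinh\theta$ and 1. Applying
$\partial_\theta+\partial_B$ to these equations gives
\[
\dot z=rz,\qquad \dot c=s+rc,\qquad \dot s=c-rs,
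\]
where the dot is $d/dB$ and $r$ is twice the resolvent kernel at $(B,-B)$. We
have $h=\Delta c/z$ and $\dot m=2\Delta cz/\pi$, so $m=2\Delta sz/\pi$.
The magnetization curve therefore satisfies
\begin{equation}
\frac{dh}{dB}=\frac{\pi m}{2K_+},\qquad
\frac{dm}{dB}=\frac{2K_+h}{\pi},
\label{curve}
\end{equation}
with $h=\Delta$ and $m=0$ at $B=0$. Both quantities increase with $B$.
Consequently $\partial_B\epsilon(\theta)=-\dot h\,z_+(\theta)<0$. Since
$\epsilon(\theta)$ vanishes at $B=|\theta|$, it has the required sign.

The stability of this liquid depends on $K_-$. In
\[
1-R_-=\frac{1+q}{1+2\cosh(\pi\omega/3)}
\]
the numerator is the Fourier transform of a delta function plus a Lorentzian.
The inverse of the denominator is that of a positive multiple of
$\sinh\theta/\sinh3\theta$. Hence $A_->0$. Measured from the Fermi point, each
term of the Neumann series for $z_-(B)$ is an integral of a positive,
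$B$-independent function over $[0,2B]^n$. It follows that $K_-$ increases
strictly with $B$. Its limit is the standard Wiener-Hopf value $1/R_-(0)=3$, so
\begin{equation}
1<K_-<3\qquad\mbox{for all }h>\Delta .
\label{bound}
\end{equation}
Likewise $K_+\to1/R_+(0)=1$ for $h\gg\Delta$.

Consider an operator that adds $n_a$ particles to valley $a$ and moves $d_a$
particles across its Fermi sea. Its dimension and momentum are \cite{IKR}
\begin{align}
x&=\sum_\pm\left[\frac{(n_1\pm n_2)^2}{8K_\pm}
 +\frac{K_\pm(d_1\pm d_2)^2}{2}\right],\nonumber\\
Q&=\frac{2\pi}{3}(n_1-n_2)+\pi m(d_1+d_2).
\label{dims}
\end{align}
The sign $S_{12}(0)=-1$ imposes $d_{1,2}\equiv n_{2,1}/2\pmod1$. For example,
$n=(1,0)$, $d=(0,\pm\frac12)$ gives transverse spin correlations at
$Q=2\pi/3\pm\pi m/2$, with $x=\frac18\sum_\pm(K_\pm+K_\pm^{-1})$. This tends to
$1/2$ at threshold and to the WZWN value $2/3$ for $h\gg\Delta$. In the same
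limit $n=(1,1)$, $d=(\frac12,\frac12)$ gives a current with $x=1$, and $n=0$,
$d=(1,0)$ gives the oscillating marginal operator of Ref.~\cite{FL}. The
solution thus joins the known ULS spectrum.

A perturbation of the Hamiltonian must have $n_1+n_2=0$ and $Q\equiv0$. Apart
from highly irrelevant terms with quantum numbers of order $1/m$, this requires
$n_1=-n_2=3p$ and $d_1=-d_2=j/2$, with integers $j\equiv p\pmod2$. Then
\begin{equation}
x=\frac{9p^2}{2K_-}+\frac{K_-j^2}{2}.
\end{equation}
If $pj\ne0$, then $x\ge3|pj|\ge3$. If $j=0$, then $x\ge18/K_->6$. If $p=0$,
then $x\ge2K_->2$. All these operators are irrelevant, and the marginal ones
only shift $K_\pm$ and the velocities. At any fixed $h/\Delta>1$ the S2 phase
therefore survives for small $\eta$. It also survives throughout
$\Delta\ll h\ll1$, where the running couplings are small and $K_\pm$ stay near
1 and 3.

The exception is the limit $B\to0$. There the operator $p=0$, $j=2$, which is
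the reflection between valleys, becomes marginal. Near the ULS line it has
dimension 6 and plays no role.

For $B\ll1$ the magnons are nonrelativistic, with mass $\Delta$ and Fermi
velocity $B$. Multiplying the wave function by $\prod_{i<j}{\rm sgn}(x_i-x_j)$
removes the signs $S_{11}(0)=S_{12}(0)=-1$. We obtain fermions with a valley
pseudospin, and the threshold amplitudes found above are those of
\begin{equation}
H_{\rm eff}=\sum_i\Big[\Delta-h-\frac{\partial_i^2}{2\Delta}\Big]
 -\lambda\sum_{i<j}\delta(x_i-x_j).
\label{GY}
\end{equation}
The remaining phase shifts in Eq.~(\ref{S}) are linear in the rapidities, and
are negligible for $B\lesssim\lambda$.

Equation (\ref{GY}) is the attractive Gaudin-Yang model \cite{GY}. At every
density its ground state is a one-component liquid of pairs with a pseudospin
gap, and at low density the pairs are impenetrable bosons of mass $2\Delta$.
The magnetization therefore sets in continuously at $h_1=\Delta-E_b/2$, as
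\begin{equation}
m\simeq\frac4\pi\sqrt{2\Delta(h-h_1)} .
\end{equation}
The amplitude is twice that of two valleys of unbound magnons.

For $\lambda\ll B\ll1$ all interactions are weak, and the valley sector obeys
the BKT equations \cite{Gia}
\[
\frac{dy_\parallel}{d\ell}=-y_\perp^2,\qquad
\frac{dy_\perp}{d\ell}=-y_\parallel y_\perp .
\]
Here $y_\parallel=2(K_--1)$, and $y_\perp$ is the coupling of the reflection
operator. The sector is massless if and only if $y_\parallel\ge|y_\perp|$. To
first order the two sources of interaction add. The contact term is isotropic
in pseudospin and gives $y_\parallel=y_\perp=-\lambda/(\pi B)$. The phase
shifts (\ref{S}) cause no reflection and contribute only to $y_\parallel$. By
Eq.~(\ref{BA}) they give $K_-\simeq1+4BA_-(0)$, where
\[
4\pi A_-(0)=\frac{12}{\pi}\int_0^1\frac{(1+q)\,dq}{1+q+q^2}=w .
\]
Altogether,
\begin{equation}
y_\parallel=\frac{2wB}{\pi}-\frac{\lambda}{\pi B},\qquad
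y_\perp=-\frac{\lambda}{\pi B}.
\end{equation}
The pseudospin gap persists for $B^2<\lambda/w$ and closes at a BKT transition
at $B^2=\lambda/w$. Both couplings are of order $\sqrt\lambda$ there, so the
weak-coupling treatment is controlled. Equation (\ref{curve}) gives
$h-\Delta\simeq\Delta B^2/2$ and $m\simeq2\Delta B/\pi$, while the shift of $h$
due to the attraction is only of order $\lambda^{3/2}\Delta$. This completes
the derivation of Eqs.~(\ref{seq}) and (\ref{main}).

Between $h_1$ and $h_2$ the total spin grows in steps of two, and transverse
spin correlations decay exponentially. Dropping the pinned valley field from
Eq.~(\ref{dims}), we find that pair correlations at $Q=0$ decay with exponent
$1/K_+$, and longitudinal ones at $Q=\pi m$ with exponent $K_+$. At $h_1$ the
impenetrable pairs give $K_+=2$, so the state is a spin-nematic liquid.
Eliminating $\lambda$ from Eq.~(\ref{main}) leaves a relation with no free
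parameter,
\begin{equation}
\lim_{\beta\to1^-}\frac{(h_2-\Delta)^2}{\Delta\,E_b}=\frac1{w^2}\approx0.0945 .
\end{equation}

These results are field-theoretic derivations, not rigorous theorems about the
lattice model. They rest on the continuum theory (\ref{Hint}), the known
amplitudes (\ref{S}), the form factor axioms and standard Luttinger liquid
theory. They are asymptotic in $1-\beta$, and we have not determined how far
toward smaller $\beta$ the paired phase extends. They do not conflict with the
numerical evidence for S2 at larger $m$. A pair extends over
$2/\lambda\approx23/\eta$ correlation lengths, and the paired phase ends at
$m\approx0.10\sqrt\eta\,\Delta/v$. Near $\beta=1$ neither scale is resolved by
the 60-site magnetization data of Ref.~\cite{MLEM}.

Only the symmetries of the chain and the sign of $\eta$ entered the argument,
and that sign is fixed by the existence of the gap. The sequence (\ref{seq})
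therefore applies to any isotropic spin-1 chain, invariant under translation,
reflection and time reversal, close to a BKT transition from the SU(3)$_1$
critical phase into the Haldane phase. In all these systems the magnon band has
two minima, and yet the first massless phase reached by the field has a single
component.

\end{document}
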